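\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\baire}{\mathcal N}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\Delta^1_1}
\newcommand{\sig}{\Sigma^1_1}
\newcommand{\pii}{\Pi^1_1}
\newcommand{\bolds}{\boldsymbol{\Sigma}}
\newcommand{\boldp}{\boldsymbol{\Pi}}
\newcommand{\CG}{\mathbf{CG}}
\newcommand{\CI}{\mathbf{CI}}
\newcommand{\CGC}{\mathrm{CGC}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\scode}{\mathrm{G}}
\newcommand{\fcode}{\mathrm{F}}
\newcommand{\res}{\upharpoonright}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\rfn}[1]{\{#1\}}
\newcommand{\normcg}[1]{|#1|_{\mathrm{CG}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
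\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Preiss separation recursively and level by level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Preiss Separation Theorem for convex analytic subsets of $\R^N$ is realized by a recursive function in the codes. This improves a theorem of Gregoriades and confirms his conjecture that every $\del$ convex set has a recursive convexly generated code. We then prove the analogue of Louveau's theorem for the convex hierarchy: two $\sig$ sets which can be separated at some level of this hierarchy are separated, uniformly, by a set with a $\del$ code of the same level. The convex hierarchy agrees with the Borel hierarchy for $N \leq 2$, while for $N \geq 3$ the convex $G_\delta$ sets have unbounded convex rank. In $\ell_2$ the effective separation fails, even for sets which can be separated classically.
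\end{abstract}

\maketitle

\section{Introduction}

The Luzin Separation Theorem has two basic effective refinements. The \emph{Souslin-Kleene Theorem} computes a Borel code of a separating set from codes of the two analytic sets. The \emph{Louveau Separation Theorem} \cite{Lo} controls the rank: if two $\sig$ sets are separated by a set of a given Borel class, then they are separated by one with a $\del$ code for that class. In this article we prove both refinements for the separation of convex sets.

A subset of $\R^N$, $N \geq 1$, is \emph{convexly generated} if it can be built from compact convex sets by countable intersections and countable \emph{increasing} unions. Following \cite{G} we arrange these sets in a hierarchy. The family $\CG_0$ consists of the compact convex sets, including $\emptyset$, and for $1 \leq \xi < \om_1$,
\begin{align*}
\CI_\xi &= \text{the intersections of sequences from } \textstyle\bigcup_{\eta<\xi}\CG_\eta,\\
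\CG_\xi &= \text{the unions of increasing sequences from } \CI_\xi.
\end{align*}
A construction of a set in $\CG_\xi$ is recorded by a \emph{convexly generated code} of rank at most $\xi$, see \ref{subsection codes}. As usual, $C$ \emph{separates $A$ from $B$} if $A \subseteq C$ and $C \cap B = \emptyset$.

Every convex Borel set is convexly generated. This is due to Klee \cite{Kl} for $N=2$ and to Larman \cite{La} for $N=3$. In general it follows from the \textbf{Preiss Separation Theorem}.

\begin{theorem}[Preiss \cite{Pr}, see also {\cite[28.15]{Ke}}]
\label{theorem Preiss}
A convex analytic set $A \subseteq \R^N$ is separated by a convexly generated set from every analytic set which is disjoint from $A$.
\end{theorem}

The closest earlier work to ours is the following uniform version.

\begin{theorem}[Gregoriades {\cite[Theorem 1.5]{G}}]
\label{theorem Gregoriades}
For every $N \geq 1$ there are $\del$-recursive functions which carry analytic codes of disjoint sets $A,B \subseteq \R^N$, with $A$ convex, to a Borel code and to a convexly generated code of a set which separates $A$ from $B$.
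\end{theorem}

Gregoriades deduced that the $\del$ convex sets are exactly the sets with a $\del$ convexly generated code \cite[Corollary 1.6]{G}, and conjectured that the code can be taken recursive \cite[Conjecture 1.7]{G}. Our first result replaces ``$\del$-recursive'' by ``recursive''. We write $H(A)$ for the convex hull of $A$. The condition $H(A) \cap B = \emptyset$ is clearly necessary for separation by a convex set.

\begin{theorem}
\label{theorem recursive}
For every $N \geq 1$ there are recursive functions $u,v: \baire \times \baire \to \baire$ with the following property. If $\alpha,\beta$ are analytic codes for $A,B \subseteq \R^N$ and $H(A) \cap B = \emptyset$, then there is a set $C$ which separates $A$ from $B$, such that
\begin{enumerate}
\item[(i)] $u(\alpha,\beta)$ is a Borel code for $C$;
\item[(ii)] $v(\alpha,\beta)$ is a convexly generated code for $C$.
\end{enumerate}
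\end{theorem}

This settles the conjecture.

\begin{corollary}
\label{corollary conjecture}
For all $A \subseteq \R^N$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is $\del$ and convex;
\item[(ii)] $A$ has a recursive convexly generated code;
\item[(iii)] $A$ is $\del$ and convexly generated.
\end{enumerate}
\end{corollary}

In Theorems \ref{theorem Gregoriades} and \ref{theorem recursive} the rank of the resulting code depends on the codes of $A$ and $B$, and can be far larger than the sets require. For analytic $A,B$ with $H(A) \cap B = \emptyset$ put
\[
\rk(A,B) = \text{the least $\xi$ such that a set in $\CG_\xi$ separates $A$ from $B$}.
\]
Our second main result is that this optimal rank is always attained effectively.

\begin{theorem}
\label{theorem level}
Let $N \geq 1$.
\begin{enumerate}
\item[(i)] If $A,B \subseteq \R^N$ are $\sig(\ep)$ and $H(A) \cap B = \emptyset$, then $\rk(A,B) < \om_1^\ep$, and $A$ is separated from $B$ by a set with a $\del(\ep)$ convexly generated code of rank exactly $\rk(A,B)$.
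\item[(ii)] There is a $\pii$-recursive partial function $w: \baire^3 \rightharpoonup \baire$, with $\pii$ domain, which satisfies the following for all analytic codes $\alpha,\beta$ of sets $A,B \subseteq \R^N$ and all $\gamma \in \WO$. The value $w(\alpha,\beta,\gamma)$ is defined exactly when a set in $\CG_{|\gamma|}$ separates $A$ from $B$, and then it is a convexly generated code of rank at most $|\gamma|$ for such a set.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{corollary level}
Let $N \geq 1$ and $\xi < \om_1$.
\begin{enumerate}
\item[(i)] A subset of $\R^N$ is both $\del$ and in $\CG_\xi$ if and only if it has a $\del$ convexly generated code of rank at most $\xi$.
\item[(ii)] Let $\ca{Y}$ be Polish and $A,B \subseteq \ca{Y} \times \R^N$ be analytic. The set $Y_\xi$ of all $y$ for which a member of $\CG_\xi$ separates the section $A_y$ from $B_y$ is coanalytic. On every Borel subset of $Y_\xi$ there is a Borel function which assigns to $y$ a convexly generated code of rank at most $\xi$ for such a separating set.
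\end{enumerate}
\end{corollary}

Recursiveness and optimal rank cannot be had together. If $x>0$ is a $\del$ real which is not arithmetical, then $[0,x]$ is $\del$ and in $\CG_0$, but it has no recursive code of rank $0$.

The next result shows that the bound $\om_1^\ep$ in Theorem \ref{theorem level} is sharp, and that from dimension three on the Borel class of a convex set gives no bound on its convex rank. Put $\hat\xi = 2\xi$ for finite $\xi \geq 1$, and $\hat\xi = \lambda+2n+1$ for $\xi = \lambda+n$, where $\lambda$ is a limit ordinal and $n \in \om$.

\begin{theorem}
\label{theorem Borel class}
\begin{enumerate}
\item[(i)] If $N \leq 2$ and $1 \leq \xi < \om_1$, then $\CG_\xi$ is the family of all convex $\bolds^0_{\hat\xi}$ subsets of $\R^N$.
\item[(ii)] If $N \geq 3$ and $\xi < \om_1^\ep$, then some convex $\Pi^0_2(\ep)$ subset of $\R^N$ is not in $\CG_\xi$.
\end{enumerate}
\end{theorem}

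Part (i) is a quantitative form of Klee's planar theorem. Part (ii) is akin to the result of Holick\'y and Keleti \cite{HK} that the extreme points of a convex $G_\delta$ subset of $\R^4$ can form a set of arbitrarily high Borel class.

In a Banach space one generates from the closed convex sets. Theorem \ref{theorem Preiss} is then known to fail in infinite dimensions, see \cite{Ho}. One could still hope for effective separation of those pairs which can be separated at all. This fails too, even if we allow codes of any rank.

\begin{theorem}
\label{theorem Hilbert}
There are convex $\sig$ sets $A,B \subseteq \ell_2$ such that $A$ is separated from $B$ by the union of an increasing sequence of compact convex sets, but by no set with a $\del$ convexly generated code.
\end{theorem}

This concerns pairs of sets. We do not know whether a single $\del$ convexly generated subset of $\ell_2$ must have a $\del$ code.

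Let us indicate where the methods come from. In Section \ref{section recursive} we keep the idea of a separation tree from \cite{G}, and the increasing Souslin schemes of the classical proof. The change is that we take convex hulls only of finite unions of rational cubes, which makes the tree decidable. In Section \ref{section level} we use the Baire category method of Louveau \cite{Lo}. The new difficulty is that the unions have to be increasing, while the union of two sets which are separated from $B$ at a given level need not be so separated. We overcome it with a Carath\'eodory theorem for every level of the hierarchy (Lemma \ref{lemma Caratheodory}) and an effective covering lemma (Lemma \ref{lemma cover}). Theorems \ref{theorem Borel class} and \ref{theorem Hilbert} are proved in Section \ref{section dimension}.

\subsection{Notation}

We follow \cite{G} and \cite{Mo}. The Baire space is $\baire = \om^\om$. For finite sequences we write $\lh(s)$ for the length, $s \ast t$ for the concatenation, and $s \sqsubseteq t$ for ``$s$ is an initial segment of $t$''. Between sequences of the same finite or infinite length, $\leq$ is the coordinatewise order. We use the standard coding $\langle \cdot \rangle$ of tuples, so that $j \mapsto ((j)_0,(j)_1)$ maps $\om$ onto $\om^2$. For $\alpha \in \baire$ we put $\alpha^\ast(n) = \alpha(n+1)$ and $(\alpha)_i(n) = \alpha(\langle i,n\rangle)$. The set of codes of countable well-orderings is $\WO$, the order type of $\gamma \in \WO$ is $|\gamma|$, and $\om_1^\ep$ is the least ordinal which is not recursive in $\ep$.

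The space $\R^N$ carries the maximum metric. A \emph{rational cube} is a closed ball with rational center and positive rational radius. A \emph{rational polytope} is the convex hull of a finite, possibly empty, set of rational points. By the Carath\'eodory Theorem every point of $H(A)$ is a convex combination of at most $N+1$ points of $A$. In particular $H(A)$ is compact, or $\sig$, whenever $A$ is.

\subsection{Effective notions}

Let $\ca{X}$ be a recursively presented Polish space with basic neighborhoods $N(\ca{X},k)$. The sets with \emph{closed code} $\alpha$ and with \emph{analytic code} $\alpha$ are respectively
\[
\fcode^{\ca{X}}(\alpha) = \ca{X} \setminus \textstyle\bigcup_m N(\ca{X},\alpha(m)), \quad
\scode^{\ca{X}}(\alpha) = \set{x}{(\exists \delta)[(x,\delta) \in \fcode^{\ca{X}\times\baire}(\alpha)]}.
\]
The $\sig(\ep)$ sets are those with an $\ep$-recursive analytic code. By $\rfn{\alpha}$ we mean the partial $\baire$-valued function with code $\alpha$, see \cite[7A]{Mo}. Borel codes are as in \cite{G} and \cite[7B]{Mo}. They form a $\pii$ set, on which membership in the coded set agrees with a $\sig$ and with a $\pii$ relation. A set is $\del$ exactly when it has a $\del$ Borel code. A sequence of sets $(E_m)_m$ is called $\del$ if $\set{(m,x)}{x \in E_m}$ is $\del$.

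We use the following standard facts and their relativizations.\smallskip

\textbf{(E1)} The class $\pii$ is closed under the quantifiers $\exists \alpha \in \del$ and $\exists \alpha \in \del(x)$, \cite[4D.3]{Mo}.\smallskip

\textbf{(E2)} If $P \subseteq \ca{X} \times \baire$ is $\pii$, there is a $\pii$-recursive partial function $f$ whose domain is $\set{x}{(\exists \alpha \in \del(x))P(x,\alpha)}$ and which satisfies $P(x,f(x))$ on its domain, \cite[4D.6]{Mo}. If $\ca{X} = \om$ and $f$ is total, then $(f(n))_n$ is a $\del$ sequence.\smallskip

\textbf{(E3)} Let $E \subseteq \ca{X}$ be non-empty and $\sig$, and let $W \subseteq \baire$ and $R \subseteq \ca{X} \times \baire$ be $\pii$. If for all $x \in E$ there is a $\del$ point $\alpha \in W$ with $R(x,\alpha)$, then there is a $\del$ sequence $(\alpha_n)_n$ in $W$ such that $(\forall x \in E)(\exists n)R(x,\alpha_n)$.

To see this, let $d: \om \rightharpoonup \baire$ be a $\pii$-recursive enumeration of the $\del$ points \cite[4D.2]{Mo}, and let $M$ be the $\pii$ set of all $n$ for which $d(n)$ is defined and lies in $W$. Uniformize the relation ``$n \in M \ \& \ R(x,d(n))$'' by a $\pii$ relation $R^\ast$. Then $\set{n}{(\exists x \in E)(\forall m \neq n)\neg R^\ast(x,m)}$ is a $\sig$ subset of $M$. Choose a $\del$ set between the two and enumerate its image under $d$.\smallskip

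\textbf{(E4)} A family $\ca{S}$ of subsets of $\ca{X}$ is \emph{$\pii$ on $\sig$} if $\set{y}{P_y \in \ca{S}}$ is $\pii$ for every recursively presented $\ca{Y}$ and every $\sig$ set $P \subseteq \ca{Y} \times \ca{X}$. In this case every $\sig$ member of $\ca{S}$ is contained in a $\del$ member of $\ca{S}$. This is the First Reflection Theorem, see \cite{HMS}.\smallskip

\textbf{(E5)} The \emph{Gandy-Harrington topology} on $\R^N$ is generated by the $\sig$ sets. It refines the usual topology, and none of its non-empty open sets is meager, see \cite{Lo,HKL}. \emph{The word ``meager'' will always refer to this topology.} Borel sets have the Baire property in it. So if Borel sets $X_n$, $n \in \om$, cover a non-empty $\sig$ set $V$ up to a meager set, then $V' \setminus X_n$ is meager for some $n$ and some non-empty $\sig$ set $V' \subseteq V$.

\subsection{Convexly generated codes}
\label{subsection codes}

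We recall from \cite{G} the inductive definition of the set $\CGC$ of codes, of the set $\pi(\alpha) \subseteq \R^N$ coded by $\alpha$, and of the rank $\normcg{\alpha}$.

If $\alpha(0)=0$ and $\fcode^{\R^N}(\alpha^\ast)$ is compact and convex, then $\alpha$ is a code of rank $0$ for this set. Suppose that $\alpha(0)=1$, that all the points $\alpha_{ij} = \rfn{\alpha^\ast}(\langle i,j\rangle)$ are defined and are codes, and that the sets $\bigcap_j \pi(\alpha_{ij})$ increase with $i$. Then $\alpha$ is a code, and
\[
\pi(\alpha) = \textstyle\bigcup_i\bigcap_j \pi(\alpha_{ij}), \qquad \normcg{\alpha} = \sup_{i,j}(\normcg{\alpha_{ij}}+1).
\]
A set is in $\CG_\xi$ exactly when it has a code of rank at most $\xi$. From now on an unqualified ``code'' is a member of $\CGC$.

\begin{lemma}
\label{lemma codes}
\begin{enumerate}
\item[(a)] There are recursive functions which carry every $\alpha \in \CGC$ to analytic codes for $\pi(\alpha)$ and for its complement, and to a Borel code for $\pi(\alpha)$.
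\item[(b)] The set $\CGC$ is $\pii$. So is the relation ``$\alpha \in \CGC$, $\gamma \in \WO$ and $\normcg{\alpha} \leq |\gamma|$'', and the same relation with $<$ in place of $\leq$.
\item[(c)] If $\alpha \in \CGC$ then $\normcg{\alpha} < \om_1^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop from the definition the requirements ``compact and convex'' and ``increase with $i$'', and call the resulting objects precodes. With their ranks, these are the points called semi-positive codes in \cite{G}, and (b), (c) hold for them by \cite[2.1 and Lemmas 2.3, 2.4]{G}. (For $<$, quantify over the proper initial segments of $\gamma$.) Assertion (a) holds for precodes by the usual effective transfinite recursion \cite[7B.5]{Mo} and the Souslin-Kleene Theorem \cite[7B.4]{Mo}.

A precode $\alpha$ has countably many iterated subcodes, and they are uniformly recursive in $\alpha$. It is a code exactly when the dropped requirements hold at all of them. By (a) these requirements are $\pii$.
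\end{proof}

\section{The recursive Preiss separation}
\label{section recursive}

\subsection{From analytic codes to rational cubes}

\begin{lemma}
\label{lemma cubes}
From $\alpha \in \baire$ and a non-empty $s \in \om^{<\om}$ one can compute a set $R^\alpha_s$, which is either $\emptyset$ or a rational cube, so that $R^\alpha_t \subseteq R^\alpha_s$ for $s \sqsubseteq t$ and
\[
\scode^{\R^N}(\alpha) = \textstyle\bigcup_{\gamma \in \baire}\bigcap_{n \geq 1} R^\alpha_{\gamma \res n}.
\]
\end{lemma}

\begin{proof}
Enumerate the rational cubes recursively as $(I_k)_k$. Using a recursive bijection between $\om$ and $\om^2$, read each entry $s(i)$ as a pair $(k_i,c_i)$. Call a sequence $s$ of length $n \geq 1$ \emph{admissible} if $I_{k_0} \supseteq \dots \supseteq I_{k_{n-1}}$, and for all $i,m<n$ the diameter of $I_{k_i}$ is at most $2^{-i}$ and
\begin{equation}
\label{equation admissible}
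I_{k_i} \times \set{\delta \in \baire}{(c_0,\dots,c_i) \sqsubseteq \delta} \not\subseteq N(\R^N \times \baire,\alpha(m)).
\end{equation}
A basic neighborhood of $\R^N \times \baire$ is empty, or is the product of an open rational ball with the set of all extensions of a finite sequence. Hence admissibility is decidable from $s$ and $\alpha \res n$. It passes to non-empty initial segments. Put $R^\alpha_s = I_{k_{n-1}}$ if $s$ is admissible, and $R^\alpha_s = \emptyset$ otherwise.

Let $F = \fcode^{\R^N\times\baire}(\alpha)$. If $(x,\delta) \in F$, choose decreasing cubes $I_{k_i} \ni x$ of diameter at most $2^{-i}$ and put $\gamma(i) = (k_i,\delta(i))$. Then $x \in R^\alpha_{\gamma \res n}$ for all $n \geq 1$. Conversely, suppose that $x \in R^\alpha_{\gamma \res n}$ for all $n \geq 1$, and write $\gamma(i) = (k_i,\delta(i))$. The sets on the left of (\ref{equation admissible}) shrink to $(x,\delta)$. So $(x,\delta)$ lies in none of the open sets on the right, that is, $(x,\delta) \in F$.
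\end{proof}

\subsection{The constructive proof}

We now \emph{prove Theorem \ref{theorem recursive}}. Given $\alpha,\beta \in \baire$ and a non-empty $s \in \om^{<\om}$, put
\[
K_s = \textstyle\bigcup\set{R^\alpha_r}{\lh(r) = \lh(s) \ \& \ r \leq s}, \qquad P_s = H(K_s).
\]
The union is finite, so $P_s$ is a rational polytope which is computed from $\alpha$ and $s$. Both $K_s$ and $P_s$ decrease when $s$ is extended. For sequences $s,t$ of the same length define
\[
(s,t) \in J \iff s=t=\emptyset \ \ \text{or} \ \ P_s \cap R^\beta_t \neq \emptyset.
\]
Then $J$ is a tree. It is recursive in $(\alpha,\beta)$, uniformly, because one can decide whether a finite system of rational linear inequalities has a solution.

Assume that $\alpha,\beta$ are analytic codes for $A,B$, and that $H(A) \cap B = \emptyset$.\smallskip

\emph{Claim 1.} The tree $J$ is well-founded.\smallskip

\emph{Proof of the claim.} Suppose that $(\gamma,\delta)$ is an infinite branch. By compactness there is a point $y$ which lies in $P_{\gamma \res n} \cap R^\beta_{\delta \res n}$ for all $n \geq 1$. In particular $y \in B$. The compact set $K = \bigcap_n K_{\gamma \res n}$ is non-empty as well.

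If $x \in K$, the sequences $r \leq \gamma \res \lh(r)$ with $x \in R^\alpha_r$ form, together with $\emptyset$, an infinite finitely branching tree. By K\"onig's Lemma $x \in A$. Thus $K \subseteq A$.

For every $p>0$ some $K_{\gamma \res n}$ is contained in the open $p$-neighborhood of $H(K)$. This neighborhood is convex, so it contains $P_{\gamma \res n}$, and hence $y$. Since $H(K)$ is closed, we get $y \in H(K) \subseteq H(A)$, a contradiction.\smallskip

For $(s,t) \notin J$ put $C_{s,t} = P_s$. By recursion on $J$ put, for $(s,t) \in J$,
\begin{equation}
\label{equation recursion}
C_{s,t} = \textstyle\bigcup_i \bigcap_{k \geq i}\bigcap_{l} C_{s \ast (k),\, t \ast (l)} = \bigcup_i\bigcap_j C_{s \ast (i+(j)_0),\, t \ast ((j)_1)}.
\end{equation}
The union is increasing, so all these sets are convexly generated.\smallskip

\emph{Claim 2.} The set $C = C_{\emptyset,\emptyset}$ separates $A$ from $B$.\smallskip

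\emph{Proof of the claim.} Consider the sets
\[
A_s = \bigcup_{\gamma \res \lh(s) \leq s}\ \bigcap_{n \geq 1} R^\alpha_{\gamma \res n}, \qquad
B_t = \bigcup_{\delta \sqsupseteq t}\ \bigcap_{n \geq 1} R^\beta_{\delta \res n}.
\]
Then $A_\emptyset = A$ and $B_\emptyset = B$. Moreover $A_s$ is the increasing union of the sets $A_{s \ast (k)}$, and $B_t = \bigcup_l B_{t \ast (l)}$. We show by induction that $C_{s,t}$ separates $A_s$ from $B_t$.

If $(s,t) \notin J$, this holds because $A_s \subseteq P_s$ and $B_t \subseteq R^\beta_t$. Let $(s,t) \in J$. A point of $A_s$ lies in $A_{s \ast (k)}$ for all large $k$. So it lies in $C_{s \ast (k), t \ast (l)}$ for all large $k$ and all $l$, and hence in $C_{s,t}$. A point of $B_t$ lies in some $B_{t \ast (l)}$. So it lies outside $C_{s \ast (k), t \ast (l)}$ for this $l$ and all $k$, and hence outside $C_{s,t}$.\smallskip

It remains to produce the codes. Listing the basic neighborhoods which miss $P_s$ gives a closed code $p(\alpha,s)$ for $P_s$, with $p$ recursive. By the parameter theorem \cite[7A]{Mo} there is a total recursive $S$ such that
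\[
\rfn{S(\ep,\alpha,\beta,s,t)}(\langle i,j\rangle) = \rfn{\ep}\big(\alpha,\beta,s \ast (i+(j)_0),t \ast ((j)_1)\big)
\]
whenever the right-hand side is defined. For all $\ep,\alpha,\beta$ and all $s,t$ of equal length put
\[
f(\ep,\alpha,\beta,s,t) =
\begin{cases}
(0) \ast p(\alpha,s), & \text{if } (s,t) \notin J,\\
(1) \ast S(\ep,\alpha,\beta,s,t), & \text{if } (s,t) \in J.
\end{cases}
\]
The function $f$ is total and recursive. Kleene's Recursion Theorem \cite[7A.2]{Mo} gives a recursive $\ep_0$ with $\rfn{\ep_0}(\alpha,\beta,s,t) = f(\ep_0,\alpha,\beta,s,t)$ everywhere. If $J$ is well-founded, then by (\ref{equation recursion}) and induction this point is a code for $C_{s,t}$. We take $v(\alpha,\beta) = f(\ep_0,\alpha,\beta,\emptyset,\emptyset)$, and we obtain $u$ from $v$ by Lemma \ref{lemma codes}(a). This proves Theorem \ref{theorem recursive}.\qed\bigskip

Next we \emph{prove Corollary \ref{corollary conjecture}}. If $A$ is $\del$ and convex, choose recursive analytic codes $\alpha,\beta$ for $A$ and its complement. Then $v(\alpha,\beta)$ is a recursive code for $A$. So (i) implies (ii). By Lemma \ref{lemma codes}(a), (ii) implies (iii), and (iii) clearly implies (i).\qed

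\section{The Preiss separation level by level}
\label{section level}

\subsection{A Carath\'eodory theorem for every level}

The first ingredient involves no definability.

\begin{lemma}
\label{lemma Caratheodory}
Let $\Gamma$ be one of the families $\CG_\xi$, $\CI_\xi$, and let $U_0,\dots,U_m$ and $B$ be arbitrary subsets of $\R^N$. If every union of at most $N+1$ of the sets $U_i$ is separated from $B$ by a member of $\Gamma$, then so is $U_0 \cup \dots \cup U_m$.
\end{lemma}

\begin{proof}
Let $\ca{I}$ be the family of all non-empty $I \subseteq \{0,\dots,m\}$ with at most $N+1$ elements. We show that for every family $(C_I)_{I \in \ca{I}}$ in $\Gamma$ there is some $C \in \Gamma$ with
\begin{equation}
\label{equation sandwich}
\bigcup_{i \leq m}\ \bigcap_{I \ni i} C_I \ \subseteq \ C \ \subseteq \ \bigcup_{I \in \ca{I}} C_I.
\end{equation}
The lemma follows by taking for $C_I$ a set which separates $\bigcup_{i \in I}U_i$ from $B$. We argue by induction on $\xi$, treating $\CI_\xi$ before $\CG_\xi$.\smallskip

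\emph{Case 1: $\Gamma = \CG_0$.} The left-hand side of (\ref{equation sandwich}) is compact. Let $C$ be its convex hull. A point $x \in C$ is a convex combination of points $x_0,\dots,x_N$, where $x_l \in \bigcap_{I \ni i_l}C_I$ for some $i_l \leq m$. For $I = \{i_0,\dots,i_N\}$ all the $x_l$ lie in the convex set $C_I$. So $x \in C_I$.\smallskip

\emph{Case 2: $\Gamma = \CI_\xi$.} Write $C_I = \bigcap_j C_{I,j}$ with $C_{I,j} \in \bigcup_{\eta<\xi}\CG_\eta$. For each $f: \ca{I} \to \om$ the finitely many sets $C_{I,f(I)}$ lie in a common $\CG_\eta$, $\eta<\xi$. Choose $C^f \in \CG_\eta$ which satisfies (\ref{equation sandwich}) for them, and put $C = \bigcap_f C^f$. There are only countably many $f$, so $C \in \CI_\xi$. The first inclusion is clear. If $x$ lies in no $C_I$, choose $f$ so that $x \notin C_{I,f(I)}$ for all $I$. Then $x \notin C^f$.\smallskip

\emph{Case 3: $\Gamma = \CG_\xi$, $\xi \geq 1$.} Write $C_I$ as an increasing union of sets $C_{I,n} \in \CI_\xi$. Choose $C^n \in \CI_\xi$ which satisfies (\ref{equation sandwich}) for $(C_{I,n})_{I}$, and put $C = \bigcup_k\bigcap_{n \geq k}C^n$. Since $\CI_\xi$ is closed under countable intersections, $C \in \CG_\xi$. The second inclusion is clear. As $\ca{I}$ is finite, a point of $\bigcap_{I \ni i}C_I$ lies in $\bigcap_{I \ni i}C_{I,n} \subseteq C^n$ for all large $n$. This gives the first inclusion.
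\end{proof}

\subsection{Effective covers}

The second ingredient produces a $\del$ cover in which all unions of a bounded number of pieces are under control. It is important that no definability is assumed of the family $\ca{T}$ below.

\begin{lemma}
\label{lemma cover}
Let $A \subseteq \R^N$ be a non-empty $\sig$ set. Let $\ca{S}$ be a family of subsets of $\R^N$ which is $\pii$ on $\sig$ and closed under subsets. Suppose that there is a family $\ca{T} \subseteq \ca{S}$ of $\sig$ sets such that
\begin{enumerate}
\item[(a)] $\ca{T}$ contains $\emptyset$ and is closed under finite unions;
\item[(b)] every non-empty $\sig$ subset of $A$ has a non-empty subset in $\ca{T}$.
\end{enumerate}
Then for every $k \in \om$ there is a $\del$ sequence $(E_m)_m$ which covers $A$, such that $E_{m_1} \cup \dots \cup E_{m_k} \in \ca{S}$ for all $m_1,\dots,m_k$.
\end{lemma}

\begin{proof}
Call $(E_m)_m$ a \emph{$k$-cover over $U$} if it covers $A$ and $U \cup E_{m_1} \cup \dots \cup E_{m_k} \in \ca{S}$ for all $m_1,\dots,m_k$. We prove by induction on $k$ that there is a $\del$ $k$-cover over every $U \in \ca{T}$. The lemma is the case $U = \emptyset$.

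For $k=0$ take $E_m = \R^N$. Assume the assertion for $k$, and fix $U \in \ca{T}$. Let $W$ be the set of all $\alpha$ such that $(\alpha)_0$ is a Borel code for a set $D(\alpha) \subseteq \R^N$, and $(\alpha)_1$ is a Borel code for a subset of $\om \times \R^N$ whose sections form a $k$-cover over $U \cup D(\alpha)$. Since $\ca{S}$ is $\pii$ on $\sig$, the set $W$ is $\pii$.\smallskip

\emph{Claim.} Every $x \in A$ lies in $D(\alpha)$ for some $\del$ point $\alpha \in W$.\smallskip

\emph{Proof of the claim.} By (E1) the set $A'$ of all $x \in A$ for which this fails is $\sig$. If $A'$ is non-empty, it has a non-empty subset $V \in \ca{T}$. Then $U \cup V \in \ca{T}$, so by the inductive hypothesis $V$ belongs to the family
\[
\set{X \subseteq \R^N}{\text{there is a $\del$ $k$-cover over } U \cup X}.
\]
This family is $\pii$ on $\sig$, as one sees by quantifying over $\del$ Borel codes and using (E1). By (E4) it has a $\del$ member $D \supseteq V$. Thus $V \subseteq D(\alpha)$ for some $\del$ point $\alpha \in W$, which contradicts $\emptyset \neq V \subseteq A'$.\smallskip

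By the claim and (E3) there are $\del$ sequences $(D_n)_n$ and $(E^n_m)_{n,m}$ such that $A \subseteq \bigcup_n D_n$ and, for every $n$, $(E^n_m)_m$ is a $k$-cover over $U \cup D_n$. For a sequence $s \in \om^{<\om}$ of length $n+1$ put
\[
E_s = D_n \cap E^0_{s(0)} \cap \dots \cap E^n_{s(n)}.
\]
After a recursive enumeration of the indices these sets form a $\del$ sequence. They cover $A$, because $(D_n)_n$ and each $(E^i_m)_m$ do.

Let $s_0,\dots,s_k$ be non-empty sequences. We may assume that $s_0$ is a shortest one, say of length $n+1$. Then $E_{s_0} \subseteq D_n$, and $E_{s_l} \subseteq E^n_{s_l(n)}$ for $1 \leq l \leq k$. Therefore
\[
U \cup E_{s_0} \cup \dots \cup E_{s_k} \ \subseteq \ (U \cup D_n) \cup E^n_{s_1(n)} \cup \dots \cup E^n_{s_k(n)} \ \in \ \ca{S}.
\]
So $(E_s)_s$ is a $(k+1)$-cover over $U$.
\end{proof}

\subsection{The separation with optimal rank}

For a recursive ordinal $\xi \geq 1$ and $U \subseteq \R^N$ define
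\[
L_\xi(U) = \textstyle\bigcap\set{\pi(\alpha)}{\alpha \in \CGC \text{ is } \del, \ \normcg{\alpha}<\xi, \ U \subseteq \pi(\alpha)},
\]
where the empty intersection is $\R^N$. The operation $L_\xi$ is monotone.

\begin{lemma}
\label{lemma hull}
\begin{enumerate}
\item[(a)] If $P \subseteq \ca{Y} \times \R^N$ is $\sig$, then $\set{(y,x)}{x \in L_\xi(P_y)}$ is $\sig$.
\item[(b)] If $U,B$ are $\sig$, $B \neq \emptyset$ and $L_\xi(U) \cap B = \emptyset$, then there is a $\del$ sequence $(\alpha_j)_j$ of codes of rank less than $\xi$ such that $\bigcap_j \pi(\alpha_j)$ separates $U$ from $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x \notin L_\xi(P_y)$ exactly when
\[
(\exists \alpha \in \del)[\alpha \in \CGC \ \& \ \normcg{\alpha}<\xi \ \& \ P_y \subseteq \pi(\alpha) \ \& \ x \notin \pi(\alpha)].
\]
This is $\pii$ by Lemma \ref{lemma codes} and (E1). For (b) apply (E3) with $E = B$, with $W$ the set of codes of rank less than $\xi$ for supersets of $U$, and with $R(x,\alpha)$ the relation ``$\alpha \in \CGC \ \& \ x \notin \pi(\alpha)$''.
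\end{proof}

As in Louveau's theorem, the induction needs a statement modulo meager sets. We say that $C$ \emph{almost separates} $A$ from $B$ if $A \setminus C$ and $B \cap C$ are meager.

\begin{proposition}
\label{proposition almost}
Let $\xi$ be a recursive ordinal and let $A,B \subseteq \R^N$ be $\sig$. If some $C \in \CG_\xi$ almost separates $A$ from $B$, then $A$ is separated from $B$ by a set with a $\del$ code of rank at most $\xi$.
\end{proposition}

\begin{proof}
We use induction on $\xi$. The empty set has a recursive code of rank $0$, so we may assume that $A \neq \emptyset$.

Let $\xi = 0$. The set $A \setminus C$ is Gandy-Harrington open and meager, hence empty. So the Euclidean closure $K$ of $H(A)$ is a compact convex subset of $C$. It is also $\sig$. Thus $K \cap B$ is a meager $\sig$ set, and is therefore empty.

If $B = \emptyset$, any rational cube containing $K$ will do. Suppose that $B \neq \emptyset$. Given $y \notin K$, cover $K$ by finitely many rational cubes which meet $K$ and have diameter less than the distance from $y$ to $K$. Their convex hull omits $y$, and it has a recursive code of rank $0$. Hence $L_1(A) \subseteq K$. By Lemma \ref{lemma hull}(b) there is a $\del$ sequence of closed codes of compact convex sets whose intersection separates $A$ from $B$. Merging these closed codes into one list yields a $\del$ code of rank $0$ for the intersection.\smallskip

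Now let $\xi \geq 1$. Since $\R^N$ has a recursive code of rank $1$, we may assume that $B \neq \emptyset$. Put
\[
\ca{S} = \set{U \subseteq \R^N}{L_\xi(U) \cap B = \emptyset}.
\]
This family is closed under subsets, and it is $\pii$ on $\sig$ by Lemma \ref{lemma hull}(a).\smallskip

\emph{Claim.} For a $\sig$ set $U$ the following are equivalent:
\begin{enumerate}
\item[(1)] $U \in \ca{S}$;
\item[(2)] a set in $\CI_\xi$ separates $U$ from $B$;
\item[(3)] a set in $\CI_\xi$ almost separates $U$ from $B$.
\end{enumerate}

\emph{Proof of the claim.} By Lemma \ref{lemma hull}(b), (1) implies (2), and clearly (2) implies (3). Suppose that $\bigcap_j C_j$ almost separates $U$ from $B$, where $C_j \in \CG_{\eta_j}$ and $\eta_j<\xi$. Assume towards a contradiction that the $\sig$ set $L_\xi(U) \cap B$ is non-empty. Up to a meager set it is covered by the complements of the sets $C_j$. By (E5) there are $j$ and a non-empty $\sig$ set $B' \subseteq L_\xi(U) \cap B$ such that $B' \cap C_j$ is meager. Then $C_j$ almost separates $U$ from $B'$. By the inductive hypothesis $U$ is separated from $B'$ by a set $D$ with a $\del$ code of rank at most $\eta_j$. But then $B' \subseteq L_\xi(U) \subseteq D$, a contradiction.\smallskip

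Write $C$ as an increasing union of sets $P_n \in \CI_\xi$, and put
\[
\ca{T} = \set{U \subseteq \R^N}{U \text{ is } \sig \text{ and } U \setminus P_n \text{ is meager for some } n}.
\]
Every $B \cap P_n$ is meager, so $\ca{T} \subseteq \ca{S}$ by the claim. Condition (a) of Lemma \ref{lemma cover} holds because the sets $P_n$ increase. Condition (b) holds by (E5), because $A \setminus C$ is meager. We apply that lemma with $k = N+1$. It gives a $\del$ cover $(E_m)_m$ of $A$ such that every union of at most $N+1$ of its members lies in $\ca{S}$.

By the claim each such union is separated from $B$ by a set in $\CI_\xi$. By Lemma \ref{lemma Caratheodory} the same is true of $F_n = E_0 \cup \dots \cup E_n$, for every $n$. By the claim again, $F_n \in \ca{S}$.

So for every $n$, Lemma \ref{lemma hull}(b) gives a $\del$ sequence $(\alpha^n_j)_j$ of codes of rank less than $\xi$ such that $\bigcap_j \pi(\alpha^n_j)$ separates $F_n$ from $B$. This is a $\pii$ condition on $n$ and the sequence. By (E2) we may therefore take the double sequence $(\alpha^n_j)_{n,j}$ to be $\del$. Put
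\[
D = \textstyle\bigcup_i\bigcap_{n \geq i}\bigcap_j \pi(\alpha^n_j) = \bigcup_i\bigcap_j \pi\big(\alpha^{i+(j)_0}_{(j)_1}\big).
\]
The union is increasing. Its $i$-th term contains $F_i$ and misses $B$, so $D$ separates $A$ from $B$. By the parameter theorem $D$ has a code of rank at most $\xi$ which is recursive in the double sequence, and hence $\del$.
\end{proof}

We can now \emph{prove Theorem \ref{theorem level}}. For (i), choose $\ep$-recursive analytic codes $\alpha,\beta$ for $A,B$. By Theorem \ref{theorem recursive} and Lemma \ref{lemma codes}(c),
\[
\rk(A,B) \leq \normcg{v(\alpha,\beta)} < \om_1^\ep.
\]
So Proposition \ref{proposition almost}, relativized to $\ep$, applies with $\xi = \rk(A,B)$. The code which it provides has rank exactly $\xi$, by the minimality of $\xi$.

For (ii), consider the $\pii$ relation
\begin{align*}
P(\alpha,\beta,\gamma,\delta) \iff & \ \gamma \in \WO \ \& \ \delta \in \CGC \ \& \ \normcg{\delta} \leq |\gamma|\\
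& \ \& \ \scode^{\R^N}(\alpha) \subseteq \pi(\delta) \ \& \ \pi(\delta) \cap \scode^{\R^N}(\beta) = \emptyset.
\end{align*}
By (i), if it holds for some $\delta$, then it holds for some $\delta \in \del(\alpha,\beta)$. The function $w$ is now given by (E2), and its domain is $\pii$ by (E1).\qed\bigskip

Finally we \emph{prove Corollary \ref{corollary level}}. For (i), apply Theorem \ref{theorem level}(i) to the set and its complement. The converse follows from Lemma \ref{lemma codes}(a).

For (ii), embed $\ca{Y}$ into $\baire$ by a Borel injection. The parameter theorem for analytic codes then gives Borel functions $y \mapsto \alpha(y)$ and $y \mapsto \beta(y)$ whose values are analytic codes for $A_y$ and $B_y$. Fix $\gamma \in \WO$ with $|\gamma| = \xi$. The function $y \mapsto w(\alpha(y),\beta(y),\gamma)$ has domain $Y_\xi$, which is therefore coanalytic. The preimages of a clopen set and of its complement are both coanalytic. By Souslin's Theorem the function is Borel on every Borel subset of $Y_\xi$.\qed

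\section{The role of the dimension}
\label{section dimension}

\subsection{The plane}

Here we \emph{prove Theorem \ref{theorem Borel class}(i)}. For $\xi \geq 2$, the $\bolds^0_{\hat\xi}$ sets are exactly the increasing countable unions of countable intersections of sets from $\bigcup_{1 \leq \eta<\xi}\bolds^0_{\hat\eta}$. By induction it follows that $\CG_\xi \subseteq \bolds^0_{\hat\xi}$ for all $\xi \geq 1$.

If a convex set is the increasing union of compact sets $K_n$, it is also the increasing union of the sets $H(K_n)$. So every convex $F_\sigma$ set is in $\CG_1$. This settles the case $\xi=1$, as well as the convex subsets of a line.

Let $\xi \geq 2$, and let $C \subseteq \R^2$ be a convex $\bolds^0_{\hat\xi}$ set with non-empty interior. Let $K$ be its closure and $E$ the set of extreme points of $K$. Every boundary point of $K$ is extreme or lies in the relative interior of an edge, that is, of a one-dimensional face. These relative interiors are disjoint relatively open subsets of the boundary. So there are only countably many edges, and $E$ is closed.

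For $Z \subseteq \R^2$ put $\Phi(Z) = (K \setminus E) \cup (Z \cap E)$. This set is always convex, and it is $F_\sigma$ if $Z$ is. Moreover $\Phi$ commutes with unions and intersections of sequences. By induction $\Phi$ carries $\bolds^0_{\hat\eta}$ into $\CG_\eta$ for all $\eta \geq 1$. In particular $\Phi(C) \in \CG_\xi$.

For each edge $I$ the set $C_I = (K \setminus I) \cup (C \cap I)$ is convex, because $I$ is a face. It is also $F_\sigma$, so $C_I \in \CG_1$. Since $C$ contains the interior of $K$, we have $C = \Phi(C) \cap \bigcap_I C_I$. Write $\Phi(C)$ as an increasing union of sets in $\CI_\xi$ and intersect each of them with $\bigcap_I C_I$. This shows that $C \in \CG_\xi$.\qed

\subsection{Dimension three and above}

Let $\pr: \R^2 \times \R \to \R^2$ be the projection.

\begin{lemma}
\label{lemma projection}
If $C \subseteq \R^3$ is in $\CG_\xi$, then $C$ and $\pr[C]$ are Borel sets of class less than $\om^{\xi+1}$.
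\end{lemma}

\begin{proof}
We use induction on $\xi$. For $\xi = 0$ both sets are compact. Let $\xi \geq 1$ and $\lambda = \om^\xi$. Since $\lambda \cdot 2+1<\om^{\xi+1}$, it suffices to show that $P \in \boldp^0_\lambda$ and $\pr[P] \in \boldp^0_{\lambda \cdot 2}$ for every $P \in \CI_\xi$.

Write $P = \bigcap_j C_j$ with $C_j \in \bigcup_{\eta<\xi}\CG_\eta$. The inductive hypothesis gives $P \in \boldp^0_\lambda$. For $t \in \R^2$ let $a_j(t), b_j(t) \in [-\infty,\infty]$ be the infimum and the supremum of the interval $\set{z}{(t,z) \in C_j}$, where $\inf\emptyset = \infty$ and $\sup\emptyset = -\infty$. Every $\CG_\eta$ is closed under intersections with closed half-spaces. Hence for all real $q$,
\[
\set{t}{a_j(t)<q} = \bigcup_{r \in \mathbb{Q},\ r<q} \pr\big[C_j \cap (\R^2 \times (-\infty,r])\big] \in \bolds^0_\lambda,
\]
and similarly $\set{t}{b_j(t)>q} \in \bolds^0_\lambda$. It follows that $a = \sup_j a_j$ and $b = \inf_j b_j$ are $\bolds^0_{\lambda+2}$-measurable.

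The section of $P$ at $t$ contains every $z$ with $a(t)<z<b(t)$, and only points $z$ with $a(t) \leq z \leq b(t)$. Therefore
\[
t \in \pr[P] \iff a(t)<b(t) \ \ \text{or} \ \ \big(a(t) \in \R \ \& \ (t,a(t)) \in P\big).
\]
By induction on $\mu$, the preimage of a $\bolds^0_\mu$ set under a $\bolds^0_{\lambda+2}$-measurable function is $\bolds^0_{\lambda+2+\mu}$. So the right-hand side defines a $\boldp^0_{\lambda \cdot 2}$ set.
\end{proof}

Now we \emph{prove Theorem \ref{theorem Borel class}(ii)}. Intersection with $\R^3 \times \{0\}$ preserves the families $\CG_\xi$, so we may assume that $N=3$.

Let $\xi<\om_1^\ep$. Then $\theta = \om^{\xi+1}<\om_1^\ep$ as well. The usual construction of universal sets, carried out along an $\ep$-recursive well-ordering, gives a $\del(\ep)$ set $Z \subseteq \R$ which is not $\bolds^0_\theta$. By \cite[4A.7]{Mo} there are a $\Pi^0_1(\ep)$ set $F \subseteq \baire$ and an $\ep$-recursive $f: \baire \to \R$ which maps $F$ bijectively onto $Z$. Identify $\baire$ with the irrationals in $(0,1)$ through continued fractions, and put
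\[
C = \set{(x,y,z) \in \R^3}{y>x^2} \ \cup \ \set{(f(z),f(z)^2,z)}{z \in F}.
\]
This set is $\Pi^0_2(\ep)$. Distinct points of the second part have distinct first coordinates. So the open segment between any two distinct points of $C$ lies in the first part, and $C$ is convex. Finally $Z = \set{x}{(x,x^2) \in \pr[C]}$, so $\pr[C]$ is not $\bolds^0_\theta$. By Lemma \ref{lemma projection}, $C \notin \CG_\xi$.\qed

\subsection{The Hilbert space}

Codes for subsets of $\ell_2$ are defined as in \ref{subsection codes}, with ``closed'' in place of ``compact''. Lemma \ref{lemma codes} holds for them with the same proof.

\begin{lemma}
\label{lemma bounded}
For every convexly generated $C \subseteq \ell_2$ there is a function $g: C \to \baire$ such that, for all $\beta \in \baire$, the closed convex hull of $\set{x \in C}{g(x) \leq \beta}$ is contained in $C$.
\end{lemma}

\begin{proof}
We need countably many functions $C \to \om$ such that every subset of $C$ on which each of them is bounded has its closed convex hull in $C$. We use induction on the construction of $C$. For a closed convex set take the zero function. For a countable intersection take the restrictions of the functions of all the terms. For an increasing union $\bigcup_n C_n$ take the functions of all the $C_n$, extended by $0$, together with $x \mapsto \min\set{n}{x \in C_n}$.
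\end{proof}

An \emph{antichain} of a tree is a possibly empty set of pairwise $\sqsubseteq$-incomparable nodes.

\begin{lemma}
\label{lemma antichains}
Let $T \subseteq \om^{<\om}$ be a well-founded tree, and let $g$ be any function from the antichains of $T$ to $\baire$. Then for some $\beta \in \baire$ the antichains $a$ with $g(a) \leq \beta$ cover $T$.
\end{lemma}

\begin{proof}
We use induction on the rank of $T$. Each $T_n = \set{s \in T}{(n) \sqsubseteq s}$ is empty or isomorphic to a tree of smaller rank. For $r \in \om^{<\om}$, call $n$ \emph{$r$-full} if every antichain $b$ of $T_n$ has the form $a \cap T_n$ for an antichain $a$ of $T$ with $r \sqsubseteq g(a)$. Every $n$ is $\emptyset$-full.

Suppose that $n$ is $r$-full. Choose such an $a = a(b)$ for each $b$, and apply the inductive hypothesis to $b \mapsto g(a(b))$. We obtain some $\beta$ with
\begin{equation}
\label{equation full}
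r \sqsubseteq \beta \quad \text{and} \quad T_n \subseteq \textstyle\bigcup\set{a}{g(a) \leq \beta}.
\end{equation}
Here $r \sqsubseteq \beta$ can be arranged because all the values $g(a(b))$ extend $r$.

Let $X$ be the set of all $r$ such that infinitely many $n$ are not $r$-full. Since $X$ is countable, we can choose distinct numbers $n_r$, $r \in X$, and antichains $b_r \subseteq T_{n_r}$ which witness that $n_r$ is not $r$-full. Then $a = \bigcup_{r \in X}b_r$ is an antichain with $a \cap T_{n_r} = b_r$ for all $r \in X$. So no initial segment of $\alpha = g(a)$ lies in $X$.

Let $k_n$ be the largest $k \leq n$ such that $n$ is $(\alpha \res k)$-full. By the preceding paragraph $k_n \to \infty$. Choose $\beta_n$ which satisfies (\ref{equation full}) for $n$ and $r = \alpha \res k_n$. Then $\beta_n \to \alpha$, so some $\beta$ majorizes all the $\beta_n$ as well as $g(\{\emptyset\})$. This $\beta$ is as required.
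\end{proof}

We conclude with the \emph{proof of Theorem \ref{theorem Hilbert}}. Enumerate $\om^{<\om}$ recursively and rescale the coordinates, so as to identify $Q = [0,1]^{\om^{<\om}}$ with the compact convex set $\prod_n[0,2^{-n}] \subseteq \ell_2$. Write $1_a \in Q$ for the characteristic function of $a \subseteq \om^{<\om}$. For a tree $T$ put
\begin{align*}
A_T &= H(\set{1_a}{a \text{ is an antichain of } T}),\\
B_T &= \set{p \in Q}{p(s)>0 \text{ for all } s \in T}.
\end{align*}
These sets are convex, and they are $\sig$ uniformly in $T$.

If $T$ has an infinite branch $\gamma$, then
\[
\textstyle\bigcup_n\set{p \in Q}{p(\gamma \res k) = 0 \text{ for all } k \geq n}
\]
is an increasing union of compact convex sets. It separates $A_T$ from $B_T$, because an antichain contains at most one initial segment of $\gamma$.

If $T$ is well-founded, then every convexly generated $C \supseteq A_T$ meets $B_T$. Indeed, take $g$ as in Lemma \ref{lemma bounded} and apply Lemma \ref{lemma antichains} to $a \mapsto g(1_a)$. We get $\beta$ and, for each $s \in T$, an antichain $a_s \ni s$ with $g(1_{a_s}) \leq \beta$. For positive weights $c_s$ with sum $1$, the point $\sum_{s \in T}c_s 1_{a_s}$ lies in $C \cap B_T$.

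Fix a uniformly recursive sequence of trees $(T^e)_{e \in \om}$ such that the set $M$ of all $e$ with $T^e$ ill-founded is a complete $\sig$ set. Let $M'$ be the set of all $e$ such that a set with a $\del$ code separates $A_{T^e}$ from $B_{T^e}$. We have just shown that $M' \subseteq M$. By Lemma \ref{lemma codes} and (E1) the set $M'$ is $\pii$, whereas $M$ is not. So there is some $e \in M \setminus M'$, and the sets $A_{T^e}$, $B_{T^e}$ are as required.\qed

\begin{thebibliography}{99}

\bibitem{G} V. Gregoriades, \emph{The Dyck and the Preiss separation uniformly}, arXiv:1703.06480 (2017).

\bibitem{HKL} L. A. Harrington, A. S. Kechris and A. Louveau, \emph{A Glimm-Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

\bibitem{HMS} L. Harrington, D. Marker and S. Shelah, \emph{Borel orderings}, Trans. Amer. Math. Soc. \textbf{310} (1988), 293--302.

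\bibitem{Ho} P. Holick\'y, \emph{The convex generation of convex Borel sets in locally convex spaces}, Mathematika \textbf{21} (1974), 207--215.

\bibitem{HK} P. Holick\'y and T. Keleti, \emph{Borel classes of sets of extreme and exposed points in $\R^n$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1851--1859.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Kl} V. L. Klee, \emph{Convex sets in linear spaces. III}, Duke Math. J. \textbf{20} (1953), 105--111.

\bibitem{La} D. G. Larman, \emph{The convex Borel sets in $R^3$ are convexly generated}, J. London Math. Soc. (2) \textbf{4} (1971), 5--14.

\bibitem{Lo} A. Louveau, \emph{A separation theorem for $\Sigma^1_1$ sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 363--378.

\bibitem{Mo} Y. N. Moschovakis, \emph{Descriptive set theory}, second edition, Mathematical Surveys and Monographs 155, Amer. Math. Soc., 2009.

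\bibitem{Pr} D. Preiss, \emph{The convex generation of convex Borel sets in Banach spaces}, Mathematika \textbf{20} (1973), 1--3.

\end{thebibliography}

\end{document}
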